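\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{{\rm E}}
\newcommand{\dH}{d_{\rm H}}
\newcommand{\dTV}{d_{\rm TV}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Cov}{Cov}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Sharp Gaussian approximation for spiked\\ random matrix models of growing rank}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The outlying eigenvalues of a spiked sample covariance matrix and the projections of their eigenvectors are studied jointly. The rank $r$ of the perturbation may grow with the dimension $N$, and the spikes may be arbitrarily close to each other and may approach the detection threshold. For real or complex left-invariant noise, the joint law is shown to lie within total variation distance $C\sqrt{r^3/\nu}$ of an explicit Gaussian matrix model, where $\nu$ is an effective dimension. After recentering, any $p$ linear statistics are Gaussian up to $C\sqrt{pr/\nu}$, which reaches all ranks $r=o(\nu)$. For Gaussian noise with aspect ratio $c$ and a spike $\omega$ of multiplicity $r$, $\nu$ is of order $N(\omega-\sqrt c)^3$ and a matching lower bound is proved: among ranks $r=o(\nu)$, the approximation holds if and only if $r=o(N^{1/3}(\omega-\sqrt c))$.
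\end{abstract}

\section{Introduction}

A local failure in a large sensor network modifies the covariance of the measurements in a few directions. It can be detected from the extreme eigenvalues of the sample covariance matrix and located from their eigenvectors. To calibrate such procedures, Couillet and Hachem \cite{CH} considered the model $\Sigma=(I_N+P)^{1/2}X$, with $X$ a left-unitarily invariant $N\times n$ matrix. Their main result \cite[Theorem~4]{CH} gives the joint weak limit of the outlying eigenvalues of $\Sigma\Sigma^*$ and of the eigenspace projections, in terms of correlated GUE matrices. Both the rank $r$ of $P$ and its nonzero eigenvalues, called the spikes, are fixed there. The present article determines how large $r$ may be, and how weak the spikes may be, for this description to remain valid.

At fixed rank much is known. The phase transition was found in \cite{BBP}, and outliers and their eigenvectors were analyzed in \cite{Paul,BGN,BGM,WSY}, among others. The closest result is due to Bao, Ding, Wang and Wang \cite{BDWW}; see also \cite{PZHB}. For real $X$ with independent entries and $c=N/n$, they obtain joint weak limits for spikes that exceed the threshold $\sqrt c$ by $N^{-1/3+\epsilon}$, under a spacing condition on distinct spikes. Within the critical window of width $N^{-1/3}$, eigenvalues are treated in \cite{BBP,BGS}, and eigenvectors of the deformed GUE and GOE in \cite{BW,BWZ}, again at fixed rank.

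Less is known when the rank grows. P\'ech\'e \cite{Pec} derives local eigenvalue statistics of the deformed GUE from its determinantal structure. The central limit theorems of \cite{CHP,Dia} require spikes tending to infinity. For bounded spikes, Huang \cite{Hua} proves first order results for all $r=o(N)$ and leaves the joint law of the outliers open.

Our main result, Theorem~\ref{th:main}, is a non-asymptotic form of the theorem of \cite{CH}. It holds in total variation, allows growing rank, requires no spacing within a group of spikes, and reaches the critical window without loss of a factor $N^\epsilon$. Theorem~\ref{th:gauss} shows that its rate is optimal simultaneously in $N$, in $r$ and in the distance to the threshold. To our knowledge these statements are new even for Gaussian $X$. Unlike \cite{BDWW}, we do not treat non-invariant noise or the fluctuations of diverging outliers.

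Several ingredients come from earlier work. The contour integral representation and the reduction to Gaussian quadratic forms follow \cite{CH,BGM}, and our count of outliers is a variant of that in \cite{Hua}. Bounding a Fisher information by integrating by parts against an inverse Jacobian, with a cutoff, is a method of Malliavin calculus \cite{NN,BC}. What is added here is an estimate mixing spectral and Frobenius norms, which yields the exact dependence on $r$ for nonlinear matrix functions. A cubic threshold, detected by a cubic statistic, is known for the comparison of Wishart and GOE matrices \cite{BDER,JL,RR}. Our use of loop equations is modeled on \cite{BMP}.

Section~\ref{sec:failures} motivates the setting. Section~\ref{sec:main} states the results and proves the main theorem from four lemmas. Section~\ref{sec:app} applies it to failure localization, and Section~\ref{sec:concl} concludes. The other proofs are in the Appendix.

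{\it Notations:} We set $\beta=1$ if $\FF=\RR$ and $\beta=2$ if $\FF=\CC$. The spectral, Frobenius and Euclidean norms are $\|\cdot\|$, $\|\cdot\|_2$ and $|\cdot|$. A G$\beta$E matrix is a GOE or GUE matrix with variance $1$ off the diagonal and $2/\beta$ on it. Distances between random variables are distances between their laws. The Hellinger distance, given by $\dH^2=\int(\sqrt{d\mathsf P}-\sqrt{d\mathsf Q})^2$, satisfies $\dH^2/2\le\dTV\le\dH$, and $\dH^2$ is convex. The constant $C$ and those implied by $\lesssim$, $\asymp$, $O(\cdot)$ depend only on the parameter $K$ below and, in moment bounds of fixed order, on that order.

\section{Simultaneous and weak failures}
\label{sec:failures}

In the network models of \cite[Section~II]{CH}, the whitened observations have covariance $I_N+P$. The failure of $M$ sensors produces a matrix $P$ of rank up to $2M$, and a change in $M$ parameters one of rank up to $M$. In a cascade of failures, $M$ need not be bounded. Failures of similar components produce spikes that are close but unequal. Finally, an early decision is taken when $n$ is barely large enough for the spikes to be visible. We therefore let all parameters depend on $N$, and we group nearby spikes into clusters.

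\section{Main results}
\label{sec:main}

\subsection{Notations, assumptions and basic results}

Let $\Sigma=(I_N+P)^{1/2}X$ with $X\in\FF^{N\times n}$ and $P=U\Omega U^*$. Here $U\in\FF^{N\times r}$ has orthonormal columns, and $\Omega$ is diagonal with nonzero entries $\omega_1\ge\dots\ge\omega_r>-1$. Let $\hat\lambda_1\ge\dots\ge\hat\lambda_N$ be the eigenvalues of $\Sigma\Sigma^*$. The index $a$ is \emph{paired} with $\hat\lambda_a$ if $\omega_a>0$ and with $\hat\lambda_{N-r+a}$ if $\omega_a<0$.
\begin{description}
\item[{\bf A1}] The law of $X$ is invariant under left multiplication by orthogonal ($\beta=1$) or unitary ($\beta=2$) matrices.
\end{description}
We may thus write $XX^*=W\Lambda W^*$, with $W$ Haar distributed and independent of $\Lambda=\diag(\lambda_k)$. Let $\pi_N$ be the empirical measure of the $\lambda_k$.

Let $\pi\ne\delta_0$ be a probability measure whose support has convex hull $[\lambda_-,\lambda_+]\subset[0,\infty)$. It will be either $\pi_N$ or a deterministic approximation of it. Put
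\[
m(z)=\int\frac{d\pi(\lambda)}{\lambda-z},\qquad h(z)=zm(z),\qquad H_a(z)=h(z)+1+\frac1{\omega_a}.
\]
Then $1+h(z)=\int\lambda(\lambda-z)^{-1}d\pi$ and $h'(z)=\int\lambda(\lambda-z)^{-2}d\pi$. Hence $H_a$ has at most one zero $\rho_a$ in $(0,\infty)\setminus[\lambda_-,\lambda_+]$. It lies to the right of the support if $\omega_a>0$ and to the left otherwise, and it increases with $\omega_a$. Set
\[
d_a=\frac{\sqrt{1+\omega_a}}{\omega_a},\qquad \zeta_a=\frac{d_a^2}{\rho_ah'(\rho_a)}\quad\text{(when $\rho_a$ exists)}.
\]
As in \cite{CH}, $R(x)$ is the covariance matrix of $((\lambda-x)^{-1},(\lambda-x)^{-2})$ under $\pi$. Fix $K\ge2$.
\begin{description}
\item[{\bf A2}] We have $\lambda_+\le K$. For $1\le i\le t\le K$, we are given $\kappa_i\in(0,K]$ and a closed interval $J_i\subset[1/K,K]$, of midpoint $x_i$ and length $|J_i|\le K\kappa_i$, at distance at least $\kappa_i$ from $[\lambda_-,\lambda_+]$. The \emph{clusters} $\mathcal I_i=\{a:\rho_a\in J_i\}$ are nonempty and disjoint, and no $\rho_b$ with $b\notin\mathcal I_i$ lies within $\kappa_i/K$ of $J_i$.
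\item[{\bf A3}] With $h_i'=h'(x_i)$, we have $\kappa_i^2\det R(x_i)\ge (h_i')^2/K$ for all $i$.
\end{description}
There is no spacing condition inside a cluster. Spikes outside the clusters may be subcritical, critical or arbitrarily large. Let $j_i=|\mathcal I_i|$ and $j=\sum_ij_i\le r$, and define the \emph{effective dimension}
\[
\nu=\min_i\nu_i,\qquad \nu_i=N\kappa_i^2h_i'\le KN.
\]
If $\pi$, $J_i$, $\kappa_i$ are fixed and the support of $\pi$ has at least three points, then {\bf A3} holds for some $K$ and $\nu$ is of order $N$.

Let $\gamma_i$ be the positively oriented circle of center $x_i$ and radius $\mathsf r_i=|J_i|/2+\kappa_i/(8K^2)$. Let $\mathcal D_i$ be the concentric closed disc of radius $|J_i|/2+\kappa_i/(4K^2)$, and let $\bar\zeta_i=\max_{a\in\mathcal I_i}\zeta_a$.

\begin{lemma}
\label{lm:contour}
Assume {\bf A2}. For $z\in\mathcal D_i$ and $\lambda\in[\lambda_-,\lambda_+]$, we have $|z|\asymp1$ and $|\lambda-z|\asymp|\lambda-x_i|\ge\kappa_i$. For $a\in\mathcal I_i$, we have $\zeta_a\asymp d_a^2/h_i'\asymp\bar\zeta_i$. For $z\in\gamma_i$ and all $b\le r$, we have $|H_b(z)|\gtrsim\kappa_ih_i'$.
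\end{lemma}

\subsection{First order behavior}

Let $U_i$ consist of the columns of $U$ indexed by $\mathcal I_i$, and let $\widehat\Pi_i$ project on the eigenvectors of $\Sigma\Sigma^*$ paired with $\mathcal I_i$, ties being broken arbitrarily. Define
\[
A_i=U_i^*\widehat\Pi_iU_i,\qquad B_i=U_i^*\Sigma\Sigma^*\widehat\Pi_iU_i,\qquad T_i=A_i^{-1/2}B_iA_i^{-1/2},
\]
with $T_i=0$ if $A_i$ is singular. Suppose $A_i$ is invertible, and let $\widehat U_i$ hold these eigenvectors. Then $A_i^{-1/2}U_i^*\widehat U_i$ is unitary and diagonalizes $T_i$. So the eigenvalues of $T_i$ are exactly the outliers paired with $\mathcal I_i$. When they are simple, $(A_i,T_i)$ also determines all the individual overlaps $U_i^*\widehat U_i$, up to the phases of the eigenvectors.

Take $\pi=\pi_N$, and put $H=\diag(H_a)$, $D=\diag(d_a)$ and
\[
E(z)=zU^*\big((XX^*-z)^{-1}-m(z)I_N\big)U.
\]

\begin{lemma}
\label{lm:rep}
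Assume {\bf A2} for $\pi_N$. If $\|E(z)\|\le\frac12\min_b|H_b(z)|$ on $\gamma_i$, then $\gamma_i$ encloses exactly the eigenvalues paired with $\mathcal I_i$, and
\begin{equation}
\label{eq:rep}
A_i=\frac1{2\pi\imath}\oint_{\gamma_i}\big[D(H+E)^{-1}D\big]_i\frac{dz}z,\qquad
B_i=\frac1{2\pi\imath}\oint_{\gamma_i}\big[D(H+E)^{-1}D\big]_i\,dz,
\end{equation}
where $[\cdot]_i$ is the principal block indexed by $\mathcal I_i$.
\end{lemma}

Setting $E=0$ in \eqref{eq:rep} gives the first order values $\diag(\zeta_a)$ for $A_i$ and $\diag(\rho_a)$ for $T_i$.

\subsection{Second order behavior}

For a measure $\pi$ satisfying {\bf A2}, let $\mathbf Y=(V_i,L_i)_{i\le t}$, where
\[
V_i=\sqrt N\big(A_i-\diag(\zeta_a)_{a\in\mathcal I_i}\big),\qquad L_i=\sqrt N\big(T_i-\diag(\rho_a)_{a\in\mathcal I_i}\big).
\]
For $a,b\in\mathcal I_i$, let $C_{ab}$ be the covariance matrix under $\pi$ of the $\RR^2$-valued function
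\begin{equation}
\label{eq:phi}
\varphi_{ab}(\lambda)=-\frac{d_ad_b}{2\pi\imath}\oint_{\gamma_i}
\begin{bmatrix}1\\ (z-\rho_{ab})/\sqrt{\zeta_a\zeta_b}\end{bmatrix}
\frac{dz}{(\lambda-z)H_a(z)H_b(z)},\qquad
\rho_{ab}=\frac{\rho_a\sqrt{\zeta_a}+\rho_b\sqrt{\zeta_b}}{\sqrt{\zeta_a}+\sqrt{\zeta_b}}.
\end{equation}
Given independent G$\beta$E matrices $M_{1,i},M_{2,i}$ indexed by $\mathcal I_i$, define $\mathbf G=(G_i,G_i')_{i\le t}$ by
\[
\begin{bmatrix}(G_i)_{ab}\\(G_i')_{ab}\end{bmatrix}=C_{ab}^{1/2}\begin{bmatrix}(M_{1,i})_{ab}\\(M_{2,i})_{ab}\end{bmatrix}.
\]
If $\rho_a=\rho_b=\rho$, then, with $h$ and its derivatives evaluated at $\rho$,
\[
\varphi_{ab}(\lambda)=\begin{bmatrix}h(1+h)h''/(h')^3&-h(1+h)/(h')^2\\-\rho/h'&0\end{bmatrix}\begin{bmatrix}(\lambda-\rho)^{-1}\\(\lambda-\rho)^{-2}\end{bmatrix}.
\]
Thus $\mathbf G$ is the limit found in \cite{CH} when each cluster consists of one multiple spike.

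\begin{theorem}
\label{th:main}
Assume {\bf A1}, and condition on any $\Lambda$ such that $\pi=\pi_N$ satisfies {\bf A2}--{\bf A3}.

(i) We have
\[
\dTV(\mathbf Y,\mathbf G)\le\dH(\mathbf Y,\mathbf G)\le Cr\sqrt{j/\nu}\le C\sqrt{r^3/\nu}.
\]

(ii) There is a tuple $\Delta$ of diagonal matrices, nonrandom given $\Lambda$, such that for every real-linear map $\ell$ of rank $p$,
\[
\dH\big(\ell(\mathbf Y-\Delta),\ell(\mathbf G)\big)\le C\sqrt{pr/\nu}.
\]
\end{theorem}

The shift $\Delta$ is a truncated expectation, specified in the proof. By (ii), clusters of bounded size keep their fixed-rank fluctuations, up to this shift, in the presence of $o(\nu)$ other spikes. Likewise, $\tr(U_iU_i^*\widehat\Pi_i)$ and the sum of the outliers of a cluster are, given $\Lambda$, jointly asymptotically Gaussian whenever $r=o(\nu)$. Away from the threshold this means $r=o(N)$.

We next pass to a deterministic centering. Quantities computed from $\pi_N$ now carry an index $N$.

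\begin{theorem}
\label{th:det}
Assume {\bf A1}, and define $\mathbf Y,\mathbf G$ from a deterministic $\pi$ satisfying {\bf A2}--{\bf A3}. Let $\mathcal E$ be the event that $\|\Lambda\|\le2K$ and that the convex hull of the $\lambda_k$ is at distance at least $\kappa_i/2$ from each $J_i$. On $\mathcal E$, conditionally on $\Lambda$,
\[
\dH(\mathbf Y,\mathbf G)\le C\sqrt j\Big(\frac r{\sqrt\nu}+\max_ie_i\Big),\qquad e_i=\sqrt{N/h_i'}\;\sup_{\mathcal D_i}|h_N-h|.
\]
\end{theorem}

Averaging over $\Lambda$ gives the following.

\begin{corollary}
\label{co:CH}
Assume {\bf A1}--{\bf A3} with $\pi$, $K$, $J_i$, $\kappa_i$ independent of $N$. Suppose that, in probability, the extreme eigenvalues of $XX^*$ tend to $\lambda_\pm$ and $\sqrt{jN}(m_N-m)\to0$ locally uniformly off $[\lambda_-,\lambda_+]$. If $r^2j=o(N)$, then $\dTV(\mathbf Y,\mathbf G)\to0$.
\end{corollary}

For fixed $\Omega$ and $\beta=2$, this is \cite[Theorem~4]{CH}, with its assumption A4 read locally uniformly and with total variation in place of weak convergence.

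For Gaussian noise the result is unconditional and sharp.

\begin{theorem}
\label{th:gauss}
Let $X$ have independent centered real or circular complex Gaussian entries of variance $1/n$, with $c=N/n\in[1/K,1)$. Let $\pi$ be the Mar\v cenko--Pastur law of ratio $c$.

(i) Assume {\bf A2}, with $\kappa_i=\min J_i-(1+\sqrt c)^2>0$ for all $i$. Then $\nu_i\asymp N\kappa_i^{3/2}$ and $\dH(\mathbf Y,\mathbf G)\le Cr\sqrt{j/\nu}$.

(ii) Let $\Omega=\omega I_r$ with $\sqrt c<\omega\le K$, and put
\[
\delta=\left(\frac{r}{N^{1/3}(\omega-\sqrt c)}\right)^{3/2}.
\]
Then $\dTV(\mathbf Y,\mathbf G)\le C\delta$. If $r\le N(\omega-\sqrt c)^3/C$, then every Gaussian Hermitian matrix $\Gamma$, whatever its mean and covariance, satisfies
\[
\dTV(L_1,\Gamma)\ge\min(1,\delta)/C.
\]
In particular, $\dTV(\mathbf Y,\mathbf G)\asymp\min(1,\delta)$ in this range.
\end{theorem}

In (ii), $L_1$ and $G_1'$ are invariant under conjugation, so their distance equals that of their ordered eigenvalues. The outliers alone therefore exhibit the threshold $r\asymp N^{1/3}(\omega-\sqrt c)$, and no other centering or scaling can move it.

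We now prove Theorem~\ref{th:main}. Two more lemmas are needed. The first identifies the scale of the fluctuations.

\begin{lemma}
\label{lm:cov}
Assume {\bf A2}--{\bf A3}, and let $\Theta_i=\sqrt{\nu_i/N}\diag(\bar\zeta_i^{-1},\kappa_i^{-1})$. For $a,b\in\mathcal I_i$, both eigenvalues of $\Theta_iC_{ab}\Theta_i$ are $\asymp1$.
\end{lemma}

Let $Z\in\FF^{N\times r}$ have independent standard Gaussian entries. For a real diagonal matrix $\phi$, write $\xi[\phi]=Z^*\phi Z-(\tr\phi)I_r$. Bernstein's inequality for $u^*\xi[\phi]u$ and a union bound over a $1/4$-net of the unit sphere, of size at most $9^{2r}$, give
\begin{equation}
\label{eq:bern}
\big(\EE\|\xi[\phi]\|^k\big)^{1/k}\le C\big(\|\phi\|_2\sqrt{r+k}+\|\phi\|(r+k)\big),\qquad k\ge1,
\end{equation}
with $C$ absolute. For a countable family $\eta=(\eta_\alpha)$ of Hermitian $r\times r$ matrices, put $\|\eta\|=\sum\|\eta_\alpha\|$ and $\|\eta\|_2=\sum\|\eta_\alpha\|_2$. The next lemma is the main step; its constants depend only on $K_0$.

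\begin{lemma}
\label{lm:key}
Let $\xi=(\xi[\phi_\alpha])_\alpha$, where $\|\phi_\alpha\|_2\le w_\alpha$, $\|\phi_\alpha\|\le\eps w_\alpha$ and $\sum w_\alpha\le K_0$. Let $\Psi$ be a $C^2$ map from the ball $\{\|\eta\|<1/(K_0\eps)\}$ to a Euclidean space, with $\Psi(0)=0$ and, throughout the ball,
\begin{equation}
\label{eq:mixed}
|\Psi'[\eta]|\le K_0\|\eta\|_2,\qquad|\Psi''[\eta,\tilde\eta]|\le K_0\eps\|\eta\|\,\|\tilde\eta\|_2.
\end{equation}
Suppose that $Y_1=\Psi'(0)\xi$ has covariance $\mathcal C\ge K_0^{-1}I$ and that $\eps^2r\le1/C$.

Then there is a function $\chi(Z)\in[0,1]$, invariant under right unitary multiplication and vanishing unless $\xi$ is in the ball, such that $\PP(\chi<1)\le Ce^{-1/(C\eps^2)}$ and the following holds. If $Y=\Psi(\xi)$ on $\{\chi>0\}$ and $\mu=\EE[\chi(Y-Y_1)]$, then for every linear map $\ell$ of rank $p$,
\[
\dH\big(\ell(Y-\mu),\ell(\mathcal N(0,\mathcal C))\big)\le C\eps\sqrt{pr}.
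\]
\end{lemma}

\begin{IEEEproof}[Proof of Theorem~\ref{th:main}]
Put $\eps_i=\nu_i^{-1/2}$ and $\eps=\nu^{-1/2}$. We may assume that $\eps^2r$ is small, since both claims are otherwise trivial. Realize $W^*U$ as $Z(Z^*Z)^{-1/2}$.

\emph{Quadratic forms.} On $\mathcal D_i$, expand
\[
\kappa_i\eps_i\big(\Lambda(\Lambda-z)^{-1}-(1+h(z))I_N\big)=\sum_{l\ge0}\phi_{i,l}\Big(\frac{z-x_i}{\mathsf r_i}\Big)^l.
\]
The left side has trace zero. By Lemma~\ref{lm:contour} and $\lambda_k^2\le K\lambda_k$, its Frobenius norm is $O(1)$ and its spectral norm is $O(\eps_i)$. Cauchy's estimates give $\|\phi_{i,l}\|_2\lesssim q^l$ and $\|\phi_{i,l}\|\lesssim\eps q^l$, with $q=q(K)<1$. Add $\phi_*=N^{-1/2}I_N$ to these real diagonal matrices. Since $N^{-1/2}\lesssim\eps_i$, the family is as required in Lemma~\ref{lm:key}, and
\begin{equation}
\label{eq:E}
\frac{E(z)}{\kappa_ih_i'}=S\sum_l\eps_i\xi[\phi_{i,l}]\Big(\frac{z-x_i}{\mathsf r_i}\Big)^lS,\qquad S=\big(I_r+N^{-1/2}\xi[\phi_*]\big)^{-1/2}.
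\end{equation}
By Lemma~\ref{lm:contour}, the representation \eqref{eq:rep} therefore holds when $\eps\|\xi\|<1/C$.

\emph{Derivatives.} Call a matrix-valued function $\Phi$ on a ball $\{\|\eta\|<1/C\}$ \emph{tame} if $\|\Phi\|\lesssim1$ and
\[
\|\Phi^{(k)}[\eta^1,\dots,\eta^k]\|_\bullet\lesssim\|\eta^1\|\cdots\|\eta^{k-1}\|\,\|\eta^k\|_\bullet,\qquad 1\le k\le3,
\]
where $\|\cdot\|_\bullet$ stands for each of the two norms. By the Leibniz rule and $\|FGF'\|_\bullet\le\|F\|\|G\|_\bullet\|F'\|$, tameness is preserved by sums, products, submatrices, integrals against measures of bounded mass, and inversion when the inverse is bounded. The formula $F^{-1/2}=\frac2\pi\int_0^\infty(F+x^2)^{-1}dx$ extends this to inverse square roots of matrices $F\gtrsim I$.

Regard \eqref{eq:E} as a function of $\eta=\eps_i\xi$. It is tame, uniformly on $\gamma_i$, and by Lemma~\ref{lm:contour} so is $\kappa_ih_i'(H+E)^{-1}$. The circle $\gamma_i$ has length $O(\kappa_i)$, and $d_a^2\asymp\bar\zeta_ih_i'$ on $\mathcal I_i$. Hence $A_i/\bar\zeta_i$ and $(B_i-x_iA_i)/(\kappa_i\bar\zeta_i)$, as defined by \eqref{eq:rep}, are tame. They are Hermitian because $E(\bar z)=E(z)^*$. On a smaller ball $A_i/\bar\zeta_i\gtrsim I$, so $(T_i-x_iI)/\kappa_i$ is tame too. It follows that the rescaled statistic
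\[
Y=\left(\frac{A_i-\diag(\zeta_a)}{\eps_i\bar\zeta_i},\ \frac{T_i-\diag(\rho_a)}{\eps_i\kappa_i}\right)_{i\le t},
\]
measured in Frobenius norm, equals $\Psi(\xi)$ for $\eps\|\xi\|<1/C$, with $\Psi$ satisfying \eqref{eq:mixed}. Moreover, each block of $\Psi(\xi)-\Psi'(0)\xi$ has spectral norm $O(\eps\|\xi\|^2)$.

\emph{Linear term.} Differentiating $T=A^{-1/2}BA^{-1/2}$ at $A=\diag(\zeta_a)$, $B=\diag(\rho_a\zeta_a)$ gives $\dot T_{ab}=(\dot B_{ab}-\rho_{ab}\dot A_{ab})/\sqrt{\zeta_a\zeta_b}$. The linear term of $(H+E)^{-1}$ is $-H^{-1}EH^{-1}$. So the pair of $(a,b)$ entries of $Y_1$ is
\[
\Theta_i\,N^{-1/2}\sum_{k=1}^N\Big(\varphi_{ab}(\lambda_k)-\int\varphi_{ab}\,d\pi\Big)\bar Z_{ka}Z_{kb}.
\]
The matrix $(\bar Z_{ka}Z_{kb})_{a,b}$ has the covariance of a G$\beta$E matrix. Thus $\mathcal C$ is the covariance of $\mathbf G$ rescaled by the $\Theta_i$, and its eigenvalues are $\asymp1$ by Lemma~\ref{lm:cov}.

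\emph{Conclusion.} Lemma~\ref{lm:key} gives (ii), where $\Delta$ is $\mu$ with the rescaling undone. Changing the sign of a column of $Z$ leaves $\chi$ unchanged and changes the sign of the corresponding off-diagonal entries of $\Psi(\xi)-Y_1$. Hence $\Delta$ is diagonal.

For (i), take for $\ell$ the identity, so that $p\le2j^2$. By \eqref{eq:bern}, the blocks of $\mu$ have spectral norm $O(\eps r)$, whence $|\mu|\lesssim\eps r\sqrt j$. Removing this shift from the Gaussian law costs $O(|\mu|)$ in $\dH$. Finally, $j\sqrt r\le r\sqrt j$.
\end{IEEEproof}

\section{Application}
\label{sec:app}

Consider a list of candidate failures, each given by a matrix $P$ with clusters as in Theorem~\ref{th:gauss}(i). For each candidate, compute from the data the vectors $y_{ab}=((V_i)_{ab},(L_i)_{ab})^{\sf T}$ and
\[
\mathcal Q=\frac\beta2\sum_i\sum_{a,b\in\mathcal I_i}y_{ab}^*C_{ab}^{-1}y_{ab}.
\]
With $\mathbf G$ in place of $\mathbf Y$, this variable is exactly $\chi^2$ with $\sum_i(2j_i+\beta j_i(j_i-1))$ degrees of freedom. Retain the candidates for which $\mathcal Q$ is below the corresponding $(1-\alpha)$-quantile. By Theorem~\ref{th:gauss}(i), the true failure is retained with probability
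\[
1-\alpha+O\big(r\sqrt{j/\nu}\big),
\]
uniformly in $\alpha$ and in the number of candidates. The rule uses eigenvalues and eigenvectors jointly, whether the spikes of a cluster are equal, nearly equal or distinct.

\section{Conclusion}
\label{sec:concl}

The joint Gaussian description of outliers and eigenspace projections holds in total variation as long as $r^3$ is small compared with the effective dimension $\nu$. After recentering, it holds for finitely many linear statistics as long as $r$ is. For Gaussian noise, the first condition and its rate are optimal in the range $r\le\nu/C$. We have not obtained a closed form for the shift $\Delta$, nor identified the full law when $r^3\gg\nu$.

\appendices
\section{Proofs of results of Section~\ref{sec:main}}

\subsection{Proof of Lemma~\ref{lm:contour}}

The first claims follow from the radius of $\mathcal D_i$ and the inequalities $|\lambda-x_i|\ge|J_i|/2+\kappa_i$, $x_i\ge|J_i|/2+1/K$ and $|J_i|\le K\kappa_i$. By their integral formulas, $|h|$, $|1+h|$ and $h'$ then vary by bounded factors on $\mathcal D_i\cap\RR$, and $|h'|\lesssim h_i'$ on $\mathcal D_i$. Since $d_a^2=h(\rho_a)(1+h(\rho_a))$, the claim on $\zeta_a$ follows.

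By {\bf A2}, $H_b$ has no zero closer than $\kappa_i/(8K^2)$ to the points $x_i\pm\mathsf r_i$. Hence $|H_b|\gtrsim\kappa_ih_i'$ at these points. A point $z\in\gamma_i$ with $y=|\Im z|$ is within $\sqrt2y$ of one of them, so $|H_b(z)|\ge(\kappa_i/C-Cy)h_i'$. Also $|\Im H_b(z)|=y\int\lambda|\lambda-z|^{-2}d\pi\asymp yh_i'$. The larger of these two bounds is $\gtrsim\kappa_ih_i'$.

\subsection{Proof of Lemma~\ref{lm:rep}}

Let $M=XX^*$ and $F=M^{1/2}U$. Then $\widehat H:=H+E=\Omega^{-1}-F^*(z-M)^{-1}F$. With $O=(I+P)^{1/2}M^{1/2}$, we have $\Sigma\Sigma^*=OO^*$ and $O^*O=M+F\Omega F^*$.

Let $x=x_i\pm\mathsf r_i$, and let $n_-$ count negative eigenvalues. By hypothesis, $\widehat H(x)$ is invertible and has the inertia of $H(x)$. The two Schur complements of $\left[\begin{smallmatrix}x-M&F\\F^*&\Omega^{-1}\end{smallmatrix}\right]$ show that $x$ is not an eigenvalue of $\Sigma\Sigma^*$ and that
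\[
\#\{k:\hat\lambda_k>x\}=\#\{k:\lambda_k>x\}+n_-(H(x))-n_-(\Omega).
\]
The right side is $\#\{a:\rho_a>x\}$ if $x>\lambda_+$, and $N-\#\{a:\rho_a<x\}$ if $x<\lambda_-$. This identifies the enclosed eigenvalues.

By Woodbury's identity, $F^*(z-O^*O)^{-1}F=\Omega^{-1}\widehat H^{-1}\Omega^{-1}-\Omega^{-1}$. Combining it with $z(z-OO^*)^{-1}=I+O(z-O^*O)^{-1}O^*$ and $U^*O=(I+\Omega)^{1/2}F^*$ gives
\[
zU^*(z-\Sigma\Sigma^*)^{-1}U=D\widehat H(z)^{-1}D-\Omega^{-1}.
\]
Cauchy's formula yields \eqref{eq:rep}, as $0$ lies outside $\gamma_i$.

\subsection{Proof of Lemma~\ref{lm:cov}}

The bilinear covariance of $(\lambda-z)^{-1}$ and $(\lambda-z')^{-1}$ under $\pi$ is
\begin{equation}
\label{eq:kernel}
\mathsf k(z,z')=\frac{m(z)-m(z')}{z-z'}-m(z)m(z').
\end{equation}
Since $z/(\lambda-z)=\lambda/(\lambda-z)-1$ and $\lambda^2\le K\lambda$, we have $|\mathsf k|\lesssim h_i'$ on $\mathcal D_i^2$. By \eqref{eq:phi}, $C_{ab}$ is a double contour integral of $\mathsf k$, and Lemma~\ref{lm:contour} gives $\|\Theta_iC_{ab}\Theta_i\|\lesssim1$. It remains to bound the determinant from below.

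By Andr\'eief's identity, the Gram determinant of $1$, $(\lambda-x)^{-1}$ and $(\lambda-x)^{-1}(\lambda-y)^{-1}$ in $L^2(\pi)$ is
\begin{equation}
\label{eq:gram}
\mathcal A(x,y)=\frac16\int\frac{\prod_{k<l}(u_k-u_l)^2}{\prod_{k=1}^3(u_k-x)^2(u_k-y)^2}\,d\pi^{\otimes3}(u).
\end{equation}
Hence $\mathcal A(\rho_a,\rho_b)\asymp\mathcal A(x_i,x_i)=\det R(x_i)$. Let $g(z)=(z-\rho_a)(z-\rho_b)/(H_a(z)H_b(z))$, which is analytic on $\mathcal D_i$ and $\asymp(h_i')^{-2}$ on $J_i$. Evaluating \eqref{eq:phi} by residues when $\rho_a\ne\rho_b$, and by continuity otherwise, we get
\[
\det C_{ab}=\frac{(d_ad_b)^4g(\rho_a)^2g(\rho_b)^2}{\zeta_a\zeta_b}\,\mathcal A(\rho_a,\rho_b)\asymp\frac{\bar\zeta_i^2\det R(x_i)}{(h_i')^4}.
\]
Thus $\det(\Theta_iC_{ab}\Theta_i)\asymp\kappa_i^2\det R(x_i)/(h_i')^2\gtrsim1$ by {\bf A3}.

\subsection{Proof of Lemma~\ref{lm:key}}

The map $\ell$ factors through $\mathcal C^{-1/2}$ followed by an orthogonal projection of rank $p$. Composing $\Psi$ with these two maps changes the constants in \eqref{eq:mixed} by at most $\sqrt{K_0}$. We may therefore assume that $Y\in\RR^p$, $\mathcal C=I_p$ and $\ell$ is the identity. The cutoff constructed below does not depend on $\ell$.

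\emph{Step 1: two control variables.} Put
\[
\sigma=1+\sum_\alpha\|\phi_\alpha Z\|,\qquad\vartheta=\eps\|\xi\|+\sum_{\alpha,\alpha'}\|\xi[\phi_\alpha\phi_{\alpha'}]\|.
\]
By \eqref{eq:bern} and $\|\phi Z\|^2\le\tr\phi^2+\|\xi[\phi^2]\|$, every fixed moment of $\sigma$ is $O(1)$. Also $\|\vartheta\|_{L^k}\le C(\eps\sqrt{r+k}+\eps^2(r+k))$ for all $k$. Let $\theta>0$ be a small constant. Taking $k$ to be a small multiple of $\eps^{-2}$ gives
\begin{equation}
\label{eq:tail}
\PP(\vartheta\ge\theta)\le Ce^{-1/(C\eps^2)}.
\end{equation}
Let $\chi=\min(1,(2-\vartheta/\theta)_+)$. Derivatives in a direction $\dot Z$ satisfy, almost everywhere and for both norms,
\begin{equation}
\label{eq:dot}
\|\dot\xi\|_\bullet\le2\sigma\|\dot Z\|_\bullet,\qquad\sum_{\alpha,\alpha'}\|\dot\xi[\phi_\alpha\phi_{\alpha'}]\|\lesssim\eps\sigma\|\dot Z\|,\qquad|\dot\chi|\lesssim\eps\sigma1_{\theta\le\vartheta\le2\theta}\|\dot Z\|.
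\end{equation}

\emph{Step 2: vector fields.} For $v\in\RR^p$, define Hermitian matrices $F_\alpha(v)$ by $\langle v,\Psi'(0)\eta\rangle=\sum_\alpha\tr F_\alpha(v)\eta_\alpha$. By \eqref{eq:mixed}, $\|F_\alpha(v)\|_2\lesssim|v|$. Let $\partial_v$ be the derivative along
\[
\mathcal X_v=\beta^{-1}\sum_\alpha\phi_\alpha ZF_\alpha(v),\qquad\|\mathcal X_v\|_2\lesssim\sigma|v|.
\]
This field has divergence $\sum_\alpha\tr\phi_\alpha\tr F_\alpha(v)$, and $Z$ has density proportional to $e^{-\beta\|Z\|_2^2/2}$. Therefore
\begin{equation}
\label{eq:ibp}
\EE[\partial_vf]=\EE[f\,\langle v,Y_1\rangle]
\end{equation}
for locally Lipschitz $f(Z)$ such that $f$ and $\nabla f$ grow polynomially. In particular, $\Psi'(0)\EE[\partial_v\xi]=\EE[\partial_vY_1]=v$. Writing $\{\cdot,\cdot\}$ for the anticommutator,
\begin{equation}
\label{eq:dxi}
\partial_v\xi[\phi_\alpha]=\beta^{-1}\sum_{\alpha'}\{Z^*\phi_\alpha\phi_{\alpha'}Z,F_{\alpha'}(v)\}.
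\end{equation}
So $\|\EE\partial_v\xi\|_2\lesssim|v|$ and $\|\partial_v\xi-\EE\partial_v\xi\|_2\lesssim\vartheta|v|$. Define the $p\times p$ matrix $\mathcal J$ by $\mathcal Jv=\partial_v\Psi(\xi)$. By \eqref{eq:mixed}, $\|\mathcal J-I_p\|\lesssim\vartheta$ when $\vartheta$ is small. We fix $\theta$ so that, on $\{\vartheta\le3\theta\}$, $\xi$ lies in the ball and $\|\mathcal J-I_p\|\le1/2$.

\emph{Step 3: the score.} Let $\partial_l$ correspond to the $l$-th basis vector, and let $\bar Y=Y-\mu$. For $f\in C_c^\infty(\RR^p)$, apply \eqref{eq:ibp} in direction $l$ to $\chi^2f(\bar Y)(\mathcal J^{-1})_{lk}$, and sum over $l$. This gives
\begin{equation}
\label{eq:score}
\EE\big[\chi^2(\nabla f(\bar Y)-\bar Yf(\bar Y))\big]=\EE[\chi f(\bar Y)\mathcal R],
\end{equation}
where
\[
\mathcal R=\chi(\mathcal J^{-\sf T}-I)Y_1-2\mathcal J^{-\sf T}(\partial_l\chi)_l-\chi(Y-Y_1-\mu)-\chi\tau,\qquad\tau_k=\sum_l\partial_l(\mathcal J^{-1})_{lk}.
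\]
We show that each of the four terms is $O(\eps\sqrt{pr})$ in $L^2$.

The first term is $O(\vartheta|Y_1|)$. We have $\|\vartheta\|_{L^4}\lesssim\eps\sqrt r$, and $\|Y_1\|_{L^4}\lesssim\sqrt p$ by hypercontractivity. The second term is $O(\eps\sigma^2)$ by \eqref{eq:dot}.

For the third term, apply the Gaussian Poincar\'e inequality to each coordinate of $\chi(Y-Y_1)$, whose mean is $\mu$. Its differential is
\[
\chi(\Psi'(\xi)-\Psi'(0))\dot\xi+\dot\chi(Y-Y_1).
\]
The first summand has operator norm $O(\vartheta\sigma)$ and rank at most $p$. The second has rank at most one and norm $O(\sqrt r\sigma1_{\vartheta\ge\theta})$, because $|\Psi(\xi)-Y_1|\lesssim\eps\sqrt r\|\xi\|^2\lesssim\sqrt r/\eps$ when $\vartheta\le2\theta$. By \eqref{eq:tail}, $\EE|\chi(Y-Y_1)-\mu|^2\lesssim\eps^2pr$. The remaining piece $(1-\chi)\mu$ obeys the same bound, by \eqref{eq:tail} and $|\mu|\lesssim\sqrt r/\eps$.

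For the fourth term, fix $Z$ with $\chi>0$ and a unit vector $u$. Put $v=\mathcal J^{-1}u$, treated as a constant in derivatives, and let $g\sim\mathcal N(0,I_p)$ be auxiliary. Then
\[
\langle\tau,u\rangle=-\EE_g\big\langle\mathcal J^{-\sf T}g,\ \Psi''[\partial_g\xi,\partial_v\xi]+\Psi'[\partial_g\partial_v\xi]\big\rangle.
\]
By \eqref{eq:dot} and \eqref{eq:dxi},
\[
\|\partial_g\xi\|\lesssim\sigma\|\mathcal X_g\|,\qquad\|\partial_v\xi\|_2\lesssim\sigma^2,\qquad\|\partial_g\partial_v\xi\|_2\lesssim\eps\sigma\|\mathcal X_g\|.
\]
The point is that only the spectral norm of $\mathcal X_g$ appears. For each unit vector $x$, the variable $x^*F_\alpha(g)x$ is centered Gaussian with variance $O(1)$. A net argument gives $\EE_g\|F_\alpha(g)\|^2\lesssim r$, hence $\EE_g\|\mathcal X_g\|^2\lesssim\sigma^2r$. Since $\EE_g|g|^2=p$, \eqref{eq:mixed} and the Cauchy--Schwarz inequality yield $|\tau|\lesssim\eps\sigma^4\sqrt{pr}$.

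\emph{Step 4: conclusion.} Let $\mathsf P$ be the measure $\EE[\chi^21_{\bar Y\in\cdot}]$. By \eqref{eq:score} and the conditional Cauchy--Schwarz inequality, its distributional gradient is $-(y+\mathsf s(y))\mathsf P$, with $\int|\mathsf s|^2d\mathsf P\le\EE|\mathcal R|^2$. A distribution whose gradient is a locally finite measure is a locally integrable function. So $\mathsf P$ has a density $q\in W^{1,1}_{\rm loc}$ with respect to the standard Gaussian law $\mathsf N$, and $\nabla q=-\mathsf sq$. The Poincar\'e inequality for $\sqrt q$ gives
\[
\int\sqrt q\,d\mathsf N\ge\Big(\int\sqrt q\,d\mathsf N\Big)^2\ge\EE\chi^2-\tfrac14\EE|\mathcal R|^2.
\]
The law of $\bar Y$ dominates $\mathsf P$. Therefore $\dH^2(\bar Y,\mathsf N)\le2\PP(\chi<1)+\frac12\EE|\mathcal R|^2\lesssim\eps^2pr$.

\subsection{Proof of Theorem~\ref{th:det}}
\label{app:det}

Put $\epsilon_i=e_i/\sqrt{\nu_i}$, so that $|h_N-h|\le\epsilon_i\kappa_ih_i'$ on $\mathcal D_i$. We first compare $\pi_N$ with $\pi$ on $\mathcal E$, assuming only that the $\epsilon_i$ are small.

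By monotonicity and Lemma~\ref{lm:contour}, the zeros $\rho_a^N$ enclosed by $\gamma_i$ are exactly those with $a\in\mathcal I_i$, and $|\rho_a^N-\rho_a|\lesssim\epsilon_i\kappa_i$. Cauchy's estimates give $\zeta_a^N/\zeta_a=1+O(\epsilon_i)$ and $h_N'(x_i)/h_i'=1+O(\epsilon_i)$. Hence also $|\rho_{ab}^N-\rho_{ab}|\lesssim\epsilon_i\kappa_i$.

On and inside $\gamma_i$ we have
\[
|m_N-m|\lesssim\epsilon_i\kappa_ih_i',\qquad|m_N'-m'|\lesssim\epsilon_ih_i',\qquad|m|+|m_N|\lesssim1/\kappa_i.
\]
So the kernel \eqref{eq:kernel} changes there by $O(\epsilon_ih_i')$. The entries of $R(x_i)$ are the derivatives $\partial_z^k\partial_{z'}^l\mathsf k(x_i,x_i)$ with $k,l\in\{0,1\}$. Thus $\kappa_i^2\det R(x_i)$ changes by $O(\epsilon_i(h_i')^2)$. Similarly, by \eqref{eq:phi} and Lemma~\ref{lm:contour}, $\|\Theta_i(C_{ab}^N-C_{ab})\Theta_i\|\lesssim\epsilon_i$. In particular, $\pi_N$ satisfies {\bf A2}--{\bf A3} with the same clusters, with $J_i$ enlarged by $\kappa_i/(16K^2)$ on each side, with $\kappa_i/4$ in place of $\kappa_i$, and with a constant depending only on $K$.

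To prove the theorem, we may assume that $r\le\nu$ and that the $e_i$ are small. Theorem~\ref{th:main}(i) then applies to $\pi_N$, and two Gaussian laws remain to be compared. After rescaling by the $\Theta_i$, their covariances have eigenvalues $\asymp1$ and differ by $O(\sum_i\epsilon_ij_i)$ in Frobenius norm. Their means differ by $O(\sum_ie_i\sqrt{j_i})$. Since $\dH^2$ is at most the relative entropy, their distance is bounded by a constant times the sum of these two quantities. As $j_i\le\nu_i$, this is $O(\sqrt j\max_ie_i)$.

\subsection{Proof of Theorem~\ref{th:gauss}: upper bounds}

Fix a cluster and drop its index. Put $s=-1-h$ and $s_N=-1-h_N=N^{-1}\sum_k\lambda_k/(z-\lambda_k)$. The Mar\v cenko--Pastur equation reads
\[
\mathcal P(s):=cs^2+(1+c-z)s+1=0,\qquad\text{whence}\quad h'=\frac{s^2}{1-cs^2}.
\]
The other root is $\tilde s=1/(cs)$, and $c^2(s-\tilde s)^2=(z-\lambda_-)(z-\lambda_+)$. Let $\gamma'$ be the circle concentric with $\gamma$ of radius $|J|/2+\kappa/4$. On and inside it, $|s|\asymp1$, $|s-\tilde s|\asymp\sqrt\kappa$ and $|h'|\asymp\kappa^{-1/2}$. Thus $\nu\asymp N\kappa^{3/2}$.

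To check {\bf A3}, let $\kappa'=\kappa/C$ and restrict \eqref{eq:gram} to
\[
[\lambda_+-\kappa',\lambda_+]\times[\lambda_+-3\kappa',\lambda_+-2\kappa']\times[\lambda_-,1+c].
\]
This set has mass $\gtrsim\kappa^3$, and the integrand on it is $\gtrsim\kappa^{-6}$. So $\det R\gtrsim\kappa^{-3}$, which gives {\bf A3} after enlarging $K$.

By \cite[Theorem~2]{LR}, $\PP(\|\Lambda\|\ge\lambda_+(1+x))\le Ce^{-Nx^{3/2}/C}$ for $0<x\le1$. This gives the first of the two bounds
\begin{equation}
\label{eq:local}
\PP(\mathcal E^c)\lesssim1/\nu,\qquad\EE[1_{\mathcal E}e^2]\lesssim1/\nu.
\end{equation}
For the second, take $z\in\gamma'$ with $y=|\Im z|>0$. The $\lambda_k$ have joint density proportional to
\[
\prod_{k<l}|\lambda_k-\lambda_l|^\beta\prod_k\lambda_k^{\beta(n-N+1)/2-1}e^{-\beta n\lambda_k/2}.
\]
Integrating by parts along the field $(\lambda_k/(z-\lambda_k))_k$ gives, for $f=\overline{\mathcal P(s_N)}$,
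\[
\EE\Big[\Big(\frac{\beta Nn}{2z}\mathcal P(s_N)+\Big(1-\frac\beta2\Big)\sum_k\frac{\lambda_k}{(z-\lambda_k)^2}\Big)f\Big]=-\EE\sum_k\frac{\lambda_k}{z-\lambda_k}\frac{\partial f}{\partial\lambda_k}.
\]
Let $u=|s_N-s|$. Then $|\mathcal P'(s_N)|\lesssim\sqrt\kappa+u$ and $N^{-1}\sum_k\lambda_k|z-\lambda_k|^{-2}=|\Im s_N|/y\lesssim(\sqrt\kappa+u)/y$. The identity and Young's inequality therefore yield
\[
\EE|\mathcal P(s_N)|^2\lesssim(Ny)^{-2}\,\EE(\sqrt\kappa+u)^2.
\]
The imaginary parts of $s_N$ and $\tilde s$ have opposite signs, so $|s_N-\tilde s|\ge|\Im\tilde s|\asymp y/\sqrt\kappa$. Also $|s_N-\tilde s|\ge u-C\sqrt\kappa$. Hence
\[
|\mathcal P(s_N)|=cu|s_N-\tilde s|\gtrsim(y/\kappa)\,u(\sqrt\kappa+u).
\]
Increasing functions of $u$ are positively correlated, so $\EE[u^2(\sqrt\kappa+u)^2]\ge\EE u^2\,\EE(\sqrt\kappa+u)^2$. We conclude that $\|u\|_{L^2}\lesssim\kappa/(Ny^2)$.

Let $z_\pm$ be the real points of $\gamma'$. On $\gamma'$, $|(z-z_+)(z-z_-)|\asymp\kappa y$. So the function $(z-z_+)^2(z-z_-)^2(s_N-s)$ is $O(\kappa^3/N)$ in $L^2$ at each nonreal point of $\gamma'$. On $\mathcal E$ it is analytic on the closed disc, and Cauchy's formula gives $\|1_{\mathcal E}\sup_{\mathcal D}|s_N-s|\|_{L^2}\lesssim1/(N\kappa)$. This proves \eqref{eq:local}.

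Part (i) now follows from Theorem~\ref{th:det} and the convexity of $\dH^2$. In (ii), take $J_1=\{\rho\}$, where $\rho=1+c+\omega+c/\omega$. Then $\kappa=(\omega-\sqrt c)^2/\omega$ and $\nu\asymp N(\omega-\sqrt c)^3$, so $\dH(\mathbf Y,\mathbf G)\lesssim\delta$.

\subsection{Proof of Theorem~\ref{th:gauss}: lower bound}

Let $\eps=\nu^{-1/2}$, so that $\delta\asymp\eps r^{3/2}$ and $\eps^2r$ is small. From now on $\Lambda$ is conditioned to lie in $\mathcal E\cap\{e\le1\}$. By \eqref{eq:local}, this changes its law by $O(\eps^2)$ in total variation. The comparison of Appendix~\ref{app:det} then applies with $\epsilon_1\le\eps$.

\emph{Step 1: second order expansion.} Fix $\Lambda$, and evaluate $h_N$, $s_N$ and their derivatives at $\rho^N$. Let $E_0=E(\rho^N)$ and $E_1=E'(\rho^N)$. Expand \eqref{eq:rep} in powers of $E$ and take residues; here $H$ is scalar. The matrix $B_1-\rho^NA_1$ has no constant term. Its linear term is a multiple of $E_0$, and its quadratic term is a combination of $E_0^2$ and $\{E_0,E_1\}$. The linear term of $A_1$ is a combination of $E_0$ and $E_1$.

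Up to order two, $T_1-\rho^NI$ is therefore a combination of $E_0$, $E_0^2$ and $\{E_0,E_1\}$, with coefficients independent of $r$. They can be read off for $r=1$, where $T_1$ is the zero of $H+E$. The expansion is
\[
-\frac{E_0}{h_N'}+\frac{\{E_0,E_1\}}{2(h_N')^2}-\frac{h_N''E_0^2}{2(h_N')^3}.
\]
Let $F=\Lambda(\rho^N-\Lambda)^{-1}-s_NI_N$ and
\[
\psi=\frac{\sqrt\nu}{N\kappa h_N'}F,\qquad\tilde\psi=-\frac1{Nh_N'}\Big(\Lambda(\rho^N-\Lambda)^{-2}+\frac{h_N''}{2h_N'}F\Big).
\]
Then $\|\psi\|_2\lesssim1$, $\|\psi\|+\|\tilde\psi\|_2\lesssim\eps$ and $\|\tilde\psi\|\lesssim\eps^2$. Expanding also $S$ in \eqref{eq:E}, we find that on $\{\chi>0\}$ the matrix $\sqrt\nu(T_1-\rho I)/\kappa$ equals
\[
\mathsf T=b_0I+\mathsf T_1+\mathsf T_2+\mathsf T_3,\qquad\mathsf T_1=\xi[\psi],\qquad\mathsf T_2=\tfrac12\{\xi[\psi],\xi[\tilde\psi]\}.
\]
Here $b_0=\sqrt\nu(\rho^N-\rho)/\kappa=O(e)$, and $\|\mathsf T_3\|\lesssim\eps^2\|\xi\|^3$ by tameness.

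Define $\mathsf T$ everywhere by setting $\mathsf T_3=0$ on $\{\chi=0\}$. It is then within $O(\eps^2)$ in total variation of a fixed multiple of $L_1$. By \eqref{eq:bern}, given $\Lambda$, $\|\mathsf T_k\|$ is $O(\eps^{k-1}r^{k/2})$ in every fixed $L^q$. Also $|b_0|\lesssim1$ and $\EE b_0^2\lesssim\eps^2$.

\emph{Step 2: skewness given $\Lambda$.} We have $\mathsf T_1=\sum_k\psi_k(z_kz_k^*-I_r)$, with independent standard Gaussian vectors $z_k$. For a G$\beta$E matrix $M$ of size $r$, direct computation gives
\[
\EE\tr(z_1z_1^*-I_r)^3=\EE\tr M^4-\tr(\EE M^2)^2=\varpi:=\begin{cases}r^3+3r^2+4r,&\beta=1,\\r^3+r,&\beta=2.\end{cases}
\]
The moment $\EE\tr\xi[\psi]^3\xi[\tilde\psi]$ differs from its value for Gaussian matrices of the same covariance by $O(r^4\sum_k|\psi_k^3\tilde\psi_k|)=O(\eps^3r^4)$. With $\mathsf T^\circ=\mathsf T-\EE[\mathsf T|\Lambda]$, it follows that
\begin{equation}
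\label{eq:skew}
\EE[\tr(\mathsf T^\circ)^3|\Lambda]=\varpi\big(\tr\psi^3+3\tr\psi^2\tr\psi\tilde\psi\big)+O(\eps^2r^{7/2}).
\end{equation}
For any measure, let $\mu_k(z)$ be the $k$-th central moment of $v=\lambda/(z-\lambda)$. From $z\,\partial_zv=-v-v^2$ we get
\begin{equation}
\label{eq:mu}
\mu_2=zh'-s-s^2,\qquad\mu_3=-z\mu_2'/2-(1+2s)\mu_2.
\end{equation}
By the definitions of $\psi$ and $\tilde\psi$, the coefficient of $\varpi$ in \eqref{eq:skew} is $\nu^{3/2}N^{-2}\kappa^{-3}\asymp\eps$ times
\[
\mathcal S=(h')^{-3}\big(\mu_3+\tfrac32\mu_2\,(\mu_2/h')'\big),
\]
computed for $\pi_N$ at $\rho^N$. For the Mar\v cenko--Pastur law, \eqref{eq:mu} gives
\[
\mu_2=c(1+s)^2h',\qquad\mu_3=c^2(1+s)^3(h')^2\big(3+(c+s^{-3})h'\big).
\]
Hence $\mathcal S=c^2(1+s)^3(c+s^{-3})$, which is $\asymp1$ at $z=\rho$, where $s=1/\omega$.

By Cauchy's estimates, passing from $(\pi,\rho)$ to $(\pi_N,\rho^N)$ changes $s^{(k)}$ by $O(\eps\kappa^{1/2-k})$ for $0\le k\le2$. By \eqref{eq:mu}, it changes $h'$ and $\mu_2$ by $O(\eps\kappa^{-1/2})$, and $h''$, $\mu_2'$, $\mu_3$ by $O(\eps\kappa^{-3/2})$. So $\mathcal S$ changes by $O(\eps)$, and $\tr\psi^2$ is a constant plus $O(\eps)$. In particular, \eqref{eq:skew} is $\gtrsim\eps r^3$.

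\emph{Step 3: averaging over $\Lambda$.} By invariance, $\EE[\mathsf T|\Lambda]=b_1I$ with $b_1=b_0+O(\eps r)$. Thus
\[
\EE\tr(\mathsf T-\EE\mathsf T)^3=\EE\tr(\mathsf T^\circ)^3+3\Cov\big(b_1,\EE[\tr(\mathsf T^\circ)^2|\Lambda]\big)+r\,\EE(b_1-\EE b_1)^3.
\]
The conditional second moment equals $r(r-1+2/\beta)\tr\psi^2+O(\eps r^{5/2})$, which is a constant plus $O(\eps r^{5/2})$. Moreover $\|b_1\|_{L^2}\lesssim\eps r$ and $\EE|b_1|^3\lesssim\eps^2+\eps^3r^3$. The last two terms are therefore $O(\eps^2r^{7/2})$, and
\[
\EE\tr(\mathsf T-\EE\mathsf T)^3\gtrsim\eps r^3.
\]

\emph{Step 4: a test.} Take independent copies $\mathsf T',\mathsf T''$ of $\mathsf T$, and let
\[
\Upsilon=r^{-3/2}\tr(2\mathsf T-\mathsf T'-\mathsf T'')^3.
\]
Then $\EE\Upsilon=6r^{-3/2}\EE\tr(\mathsf T-\EE\mathsf T)^3\gtrsim\delta$.

We claim that $\|\Upsilon\|_{L^4}\lesssim1+\delta$. Let $\mathsf W=2\mathsf T_1-\mathsf T_1'-\mathsf T_1''$. Given the three spectra, $\tr\mathsf W^3$ is a Gaussian polynomial of degree six with mean $O(\eps r^3)$. Its gradient is bounded by $C\|\mathsf W^2\|_2$ times the largest of the three norms $\|\psi Z\|$. By the Poincar\'e inequality and hypercontractivity, $\|r^{-3/2}\tr\mathsf W^3\|_{L^4}\lesssim1+\delta$. By the bounds of Step~1, the other terms contribute $O(\sqrt r(\eps r+\|b_0\|_{L^4}))=O(\delta+\sqrt{\eps r})$. This proves the claim.

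Let $f_\pm$ be the densities of $\pm\Upsilon$ with respect to a common measure. Two applications of the Cauchy--Schwarz inequality give
\[
4(\EE\Upsilon)^2\le\int|f_+-f_-|\int x^2|f_+-f_-|\le4\,\dTV(\Upsilon,-\Upsilon)\,\dH(\Upsilon,-\Upsilon)\,\|\Upsilon\|_{L^4}^2.
\]
If $\mathsf T$ is replaced by any Gaussian matrix $\Gamma$, the law of $\Upsilon$ becomes symmetric. Hence $d(\Upsilon,-\Upsilon)\le6\,d(\mathsf T,\Gamma)$ for both distances. The upper bound already proved then gives $\dH(\Upsilon,-\Upsilon)\lesssim\min(1,\delta)$. Consequently, for every Gaussian $\Gamma$,
\[
6\,\dTV(\mathsf T,\Gamma)\ge\dTV(\Upsilon,-\Upsilon)\gtrsim\frac{\delta^2}{\min(1,\delta)(1+\delta)^2}\asymp\min(1,\delta).
\]
Returning from $\mathsf T$ to $L_1$ costs $O(\eps^2)$. This is negligible, since $\min(1,\delta)\gtrsim\eps$ and $\eps$ is small.

\end{document}
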